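\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\poin}{\mathcal{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Twisted Betti numbers of configuration spaces of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all Betti numbers of the unordered configuration spaces of a finite type surface with coefficients in any irreducible complex local system on which the half twist acts by a scalar. For $k\geq5$ points, this covers every irreducible local system of rank at most $k-3$ and yields the Betti numbers of every finite solvable cover.
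\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a connected surface of finite type, and let $B_k(\Sigma)$ be the space of its $k$-element subsets. Drummond-Cole and Knudsen \cite{DCK} computed the Betti numbers $\beta_i(B_k(\Sigma))$. We extend their theorem by computing
\[\beta_i(B_k(\Sigma);W)=\dim H^i(B_k(\Sigma);W)\]
for all $i$, $k$, and $\Sigma$ and for every \emph{Heisenberg local system} $W$, meaning an irreducible complex local system on which the half twist acts by a scalar $q$. An irreducible local system is of this kind whenever its rank is at most $k-3$, or $k\geq 5$ and its monodromy is solvable (Lemma \ref{lem:auto}). The answer depends on a resonance condition, defined in Section \ref{sec:heis}, and is distributed as follows.

\begin{center}
{\def\arraystretch{1.2}
\begin{tabular}{cc}
Case & Computation\\ \hline
Nonorientable, or $q=-1$ & Proposition \ref{prop:nonor}\\
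Orientable, $q$ of infinite order & Proposition \ref{prop:generic}\\
Orientable, nonresonant & Proposition \ref{prop:nonres}\\
Open orientable, resonant & Proposition \ref{prop:open}\\
Closed orientable, resonant & Theorem \ref{thm:closed}
\end{tabular}}
\end{center}

Besides the trivial local system, the case of the plane is known, by work of Markaryan \cite{Ma} and De Concini--Procesi--Salvetti \cite{DPS}, and the punctured plane belongs to the theory of Schechtman--Varchenko \cite{SV}. In positive genus, homology with Heisenberg coefficients was studied by Blanchet--Palmer--Shaukat \cite{BPS} (see also \cite{Bl}). They compute Borel--Moore homology relative to an arc in the boundary, which is concentrated in one degree. The absolute groups computed here are in general spread over many degrees.

The main case is the closed surface $\Sigma_g$. Suppose that $W$ is resonant and that $-q$ has order $\ell\geq2$, which forces $k+g-1=\ell m/2$ for an integer $m$. We show that
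\[\beta_i(B_k(\Sigma_g);W)=\nu\cdot\beta_{i-(\ell-2)m/2}(B_{m-g+1}(\Sigma_g))\qquad(i\leq k-2),\]
where $\nu$ is a Verlinde number, and we give the correction in the three remaining degrees. The untwisted numbers on the right are those of \cite{DCK}. Our methods do not reach local systems with nonscalar half twist, and so do not compute the cohomology of ordered configuration spaces.

We replace the Chevalley--Eilenberg complex of \cite{DCK} by a bar complex built from Fox--Neuwirth cells, as Ellenberg--Tran--Westerland \cite{ETW} do for the plane and Bianchi--Stavrou \cite{BS} for constant coefficients. Its input is a module over a form of quantum $\mathfrak{sl}_2$. This action goes back to Crivelli--Felder--Wieczerkowski \cite{CFW} and De Renzi--Martel \cite{DM}. At odd roots of unity, the latter identify a finite part of the module with a tensor power of the adjoint representation of the small quantum group, which was decomposed by Ostrik \cite{Os}. We prove such a decomposition directly, for every order and every resonant $W$ (Theorem \ref{thm:handle}). A link between conformal blocks and sheaves on configuration spaces is due to Bezrukavnikov--Finkelberg--Schechtman \cite{BFS}, and refined Verlinde numbers of the kind we meet appear in \cite{BHMV}.

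As in \cite{DCK}, we treat all $k$ at once. For a closed surface only one block of the module matters, and that block is governed by the same algebra as the untwisted problem. This accounts for the formula above.

\section{Recollections and setup}

\subsection{General conventions}
We work over $\CC$. We write $(r)_Q=1+Q+\dots+Q^{r-1}$, with the associated factorials and binomial coefficients. We set
\[\kappa_{g,p}=\binom{2g}{g-p}-\binom{2g}{g-p-2},\]
the multiplicity of the simple $\mathfrak{sl}_2$-module of dimension $p+1$ in $(\CC\oplus\CC\oplus\CC^2)^{\otimes g}$. The Euler characteristic of $B_k(\Sigma)$ is $\binom{\chi(\Sigma)}{k}$. When $W$ is defined for all $k$, we put
\[\poin_W=\sum_{i,k}\beta_i(B_k(\Sigma);W)\,t^ku^{k-i}.\]

\subsection{Heisenberg local systems}\label{sec:heis}

\begin{defi}
Let $k\geq2$. A \emph{Heisenberg local system} on $B_k(\Sigma)$ is a finite dimensional irreducible representation of $\pi_1(B_k(\Sigma))$ on which the half twist $\sigma$ acts by a scalar $q$.
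\end{defi}

\begin{lemma}\label{lem:auto}
An irreducible local system is Heisenberg if $k\geq3$ and its monodromy is nilpotent, if $k\geq5$ and its monodromy is solvable, or if its rank is at most $k-3$.
\end{lemma}
\begin{proof}
The nilpotent quotients of Artin's braid group are Abelian. So are its solvable quotients when $k\geq5$, since its commutator subgroup is then perfect \cite{GL}. It has no irreducible representation of dimension between $2$ and $k-3$ \cite{Fo}, so it has solvable image in rank at most $k-3$. Thus, in each case, $\sigma_1,\dots,\sigma_{k-1}$ have the same image. The remaining generators of $\pi_1(B_k(\Sigma))$ move only the first point and commute with $\sigma_{k-1}$. Hence this image is central, and Schur's lemma applies.
\end{proof}

For $n\geq1$, we model the $n$-punctured orientable surface $\Sigma_{g,n}$ as follows. Attach $g$ successive pairs of interlaced bands to the top edge of a square, take the interior, and delete $n-1$ points near the top edge to the right of the bands. The base configuration lies low in the square, and $\sigma$ is clockwise. In the braids $\alpha_i$ and $\beta_i$, the leftmost point travels above the others, crosses the first or second band of the $i$th pair from left to right, and returns above the others. In $\gamma_j$, it circles the $j$th puncture clockwise.

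Making $\sigma$ central turns $\pi_1(B_k(\Sigma_{g,n}))$ into a group independent of $k\geq2$, in which these generators commute except that $[\alpha_i,\beta_i]=\sigma^{\pm2}$. For $\Sigma_g$, one takes $n=1$ and imposes $\sigma^{2(k+g-1)}=1$. See \cite{BGG,BPS,Bl}. In particular, $W$ defines a local system on $B_k(\Sigma_{g,n})$ for every $k\geq0$.

Put $Q=-q$, and let $\ell$ and $N$ be the orders of $Q$ and $Q^2$. Let $A_i$, $C_i$, and $z_j$ be the monodromies along $\alpha_i$, $\alpha_i\beta_i^{-1}\alpha_i^{-1}$, and $\gamma_j$, with paths read from left to right. The $z_j$ are scalars, and
\begin{equation}\label{eq:CA}
C_iA_i=Q^2A_iC_i;
\end{equation}
the sign of the exponent is checked in Section \ref{sec:cells}. The monodromy along $\beta_i$ is therefore $Q^2C_i^{-1}$. Moreover $W=W_1\otimes\dots\otimes W_g$, where $W_i$ is an irreducible $N$-dimensional representation of $A_i$ and $C_i$. In particular $\ell<\infty$ if $g>0$.

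\begin{defi}
Let $\ell<\infty$. We call $W$ \emph{resonant} if $A_i^\ell=C_i^\ell=z_j^\ell=1$ for all $i$ and $j$, and \emph{nonresonant} otherwise.
\end{defi}

Let $W$ be resonant with $\ell\geq2$. If $\ell=2N$, then $A_i^N$ and $C_i^N$ are signs, and we set $\eta_i=A_i^N+C_i^N-(-1)^NA_i^NC_i^N$. For $\theta\in\Theta=\{\pi/\ell,2\pi/\ell,\dots,(\ell-1)\pi/\ell\}$, put
\[\chi_j(\theta)=\frac{\sin(j+1)\theta}{\sin\theta},\qquad
\lambda_i(\theta)=\begin{cases}N/(4\sin^2\theta)&\theta\neq\pi/2\\ N(1+\eta_i)/4&\theta=\pi/2.\end{cases}\]
The \emph{Verlinde numbers} of $W$ are
\[\Ver(j_1,\dots,j_r)=\frac2\ell\sum_{\theta\in\Theta}\sin^2\theta\;\lambda_1(\theta)\cdots\lambda_g(\theta)\,\chi_{j_1}(\theta)\cdots\chi_{j_r}(\theta).\]
We write $j^{(p)}=j$ for $p$ even and $j^{(p)}=\ell-2-j$ for $p$ odd.

\subsection{Quantum groups}
Let $\Gamma$ be the graded algebra with basis $x_r$ of degree $r\geq0$ and product $x_rx_s=\binom{r+s}{r}_Qx_{r+s}$. Put $E=x_1$. If $\ell<\infty$, put $y=x_\ell$, so that $\Gamma=\CC[E]/(E^\ell)\otimes\CC[y]$. Modules are graded by $\frac12\ZZ$, and powers of $Q$ are formed using a fixed square root $v$.

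A \emph{mixed module} (compare \cite{Ga}) is a $\Gamma$-module with an operator $F$ of degree $-1$ such that
\begin{equation}\label{eq:mixed}
Fx_r-Q^rx_rF=(1-Q^{2d+r-1})\,x_{r-1}\quad\text{in degree }d.
\end{equation}
This relation survives shifts of degree by multiples of $\ell/2$. The free mixed module has basis $x_rF^s$, as one sees by specializing from generic $Q$, so it is free over $\Gamma$. Tensor products are defined by
\[x_r(a\otimes b)=\sum_sQ^{s|a|}x_{r-s}a\otimes x_sb,\qquad F(a\otimes b)=Fa\otimes b+Q^{|a|}a\otimes Fb.\]

Let $2\leq\ell<\infty$, and let $U$ be Lusztig's quantum $\mathfrak{sl}_2$ at $v$. A finite dimensional $U$-module of type 1 is a mixed module, compatibly with tensor products. The degree is half the weight, $x_r=v^{-r(r-1)/2}E^{(r)}$, and our $F$ is a scalar multiple of the usual $FK$. Write $L(j)$ and $T(j)$ for the simple and indecomposable tilting modules of highest weight $j$. We use the following standard facts \cite{APW,An}; see \cite{BFGT,STWZ} for even orders.
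\begin{enumerate}
\item[(U1)] For $j<\ell$, the operator $E$ acts on $L(j)$ as one Jordan block of size $j+1$. On $L(\ell p)$, the operators $E$ and $F$ vanish and $y$ is one Jordan block of size $p+1$. The $L(\ell p)$ multiply by the Clebsch--Gordan rule.
\item[(U2)] The projective modules form a tensor ideal. The indecomposable ones are the $T(\ell-1+r)\otimes L(\ell p)$ with $0\leq r<\ell$ and $p\geq0$. The module $T(\ell-1+r)$ is free over $\CC[E]/(E^\ell)$ on generators of degrees $-(\ell-1\pm r)/2$, with a single generator if $r=0$.
\item[(U3)] A tensor product of modules $L(j_s)$ with $j_s<\ell$ is a direct sum of a projective module and modules $L(j)$ with $j\leq\ell-2$. The multiplicity of $L(j)$ is $\frac2\ell\sum_{\theta\in\Theta}\sin^2\theta\,\chi_j(\theta)\prod_s\chi_{j_s}(\theta)$.
\end{enumerate}

\subsection{Configuration spaces and bar complexes}
Write $A=A_i$ and $C=C_i$. Let $M_i$ be the direct sum of copies $[a,b]W_i$ of $W_i$ in degree $a+b+1$, for $a,b\geq0$. Define
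\begin{align*}
E[a,b]w&=(a+1)_Q[a+1,b](1-Q^aC)w+Q^a(b+1)_Q[a,b+1](1-Q^bA)Cw,\\
F[a,b]w&=[a-1,b](1-Q^{a+2b-1}A)w+Q^a[a,b-1](1-Q^{b+1}C^{-1})w,
\end{align*}
where terms with a negative index are zero. Let $K$ and $K'$ multiply $[a,b]$ by $Q^a$ and $Q^b$, and put $J[a,b]=(a+1)_Q[a+1,b]$ and $J'[a,b]=Q^a(b+1)_Q[a,b+1]$. Then $E$ is the sum of
\[E_1=J,\qquad E_2=-J'K'AC,\qquad E_3=-JKC,\qquad E_4=J'C,\]
and $E_jE_i=QE_iE_j$ for $i<j$. Treating $Q$, $A$, and $C$ as invertible indeterminates subject to \eqref{eq:CA}, we obtain
\begin{equation}\label{eq:multinomial}
\frac{E^r}{(r)_Q!}=\sum_{r_1+\dots+r_4=r}\frac{E_1^{r_1}}{(r_1)_Q!}\cdots\frac{E_4^{r_4}}{(r_4)_Q!}.
\end{equation}
The right side has Laurent polynomial entries, and its specialization defines $x_r$. Direct expansion using \eqref{eq:CA} gives \eqref{eq:mixed} for $r=1$. The general case follows by induction before specializing, and the same applies to tensor products of the $M_i$.

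In the same way, let $M(z)$ be the $\Gamma$-module with basis $[a]$ of degree $a\geq0$ and $E[a]=(a+1)_Q(1-Q^az)[a+1]$. Put
\[M=M_1\otimes\dots\otimes M_g\otimes M(z_1)\otimes\dots\otimes M(z_{n-1}),\]
taking $n=1$ for a closed surface. Abbreviate $\Tor_r^\Gamma(\CC,-)$ to $\Tor_r(-)$. The following is proved in Section \ref{sec:cells}.

\begin{thm}\label{thm:cells}
\begin{enumerate}
\item For $n\geq1$, we have $H^{k-r}(B_k(\Sigma_{g,n});W)\cong\Tor_r(M)_{k+g}$.
\item Let $k\geq1$ and $d=k+g-1$, with $Q^{2d}=1$. There is a morphism $F_*:\Tor_*(-)_{d+1}\to\Tor_*(-)_d$ of $\delta$-functors on mixed modules, given by $F$ on $\Tor_0$, and a long exact sequence
\[\Tor_r(M)_{d+1}\xrightarrow{F_*}\Tor_r(M)_d\to H^{k+1-r}(B_k(\Sigma_g);W)\to\Tor_{r-1}(M)_{d+1}\xrightarrow{F_*}\cdots.\]
\end{enumerate}
\end{thm}

Now let $\ell<\infty$. Let $R_i\subset M_i$, $R(z)\subset M(z)$, and $R\subset M$ be spanned by the summands whose indices are all less than $\ell$. Taking $\ell$th powers is additive on $Q$-commuting operators. The four monomials in $F$ also $Q$-commute, so on $M_i$ we have
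\begin{equation}\label{eq:Fl}
F^\ell=(1-A^\ell)D+(1-C^{-\ell})D',
\end{equation}
where $D$ and $D'$ lower $a$ and $b$ by $\ell$. Next, deform $E$ on $R_i$ to $\tilde E$ by redefining $J[\ell-1,b]=\epsilon[0,b]$ and $J'[a,\ell-1]=Q^a\epsilon'[a,0]$ for scalars $\epsilon,\epsilon'$. The commutation relations persist, so
\begin{equation}\label{eq:El}
\tilde E^\ell=(\ell-1)_Q!\,\big((1-C^\ell)\epsilon+(1-A^\ell)C^\ell\epsilon'\big).
\end{equation}
On $R(z)$, the right side is $(\ell-1)_Q!(1-z^\ell)\epsilon$. These expressions add over tensor products.

\begin{lemma}\label{lem:R}
We have $M=R\otimes\CC[Y_1,\dots,Y_{2g+n-1}]$, with $Y_j$ of degree $\ell$. Here $E$ acts on the factor $R$, and $y=y_0+\sum s_jY_j$, where $y_0$ acts on $R$ and the scalars $s_j$ all vanish exactly when $W$ is resonant. If $W$ is nonresonant, then $R$ is free over $\CC[E]/(E^\ell)$.
\end{lemma}
\begin{proof}
On $M_i$, let $Y$ and $Y'$ be the $\ell$th divided powers of $J$ and $J'$. They commute with all the $x_r$, and $M_i=R_i\otimes\CC[Y,Y']$. Since $\binom{a+r}{r}_Q=0$ for $a,r<\ell\leq a+r$, the terms of \eqref{eq:multinomial} with all $r_j<\ell$ preserve $R_i$. The other four terms of $y$ sum to $(1-C^\ell)Y+(1-A^\ell)C^\ell Y'$. For $M(z)$ one gets $(1-z^\ell)Y$, and the first claims follow by taking tensor products.

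If $W$ is nonresonant, differentiating \eqref{eq:El} in a suitable $\epsilon$ gives an operator $h$ on $R$ with $\sum_j E^jhE^{\ell-1-j}=1$. Hence $\ker E=\im E^{\ell-1}$.
\end{proof}

Our main technical result, proved in Section \ref{sec:handle}, describes $R_i$ in the resonant case.

\begin{thm}\label{thm:handle}
Let $W$ be resonant and $\ell\geq2$. After lowering degrees by $\ell$, the mixed module $R_i$ is the direct sum of a projective $U$-module and
\[\bigoplus_{0\leq2h\leq\ell-2}\big(L(2h)^{\oplus2}\oplus L(\ell-2-2h)\otimes L(\ell)\big)^{\oplus\mu_h},\]
where $\mu_h=\frac12(\ell-1-2h)$ for $\ell$ odd and $\mu_h=\frac14(\ell-1-2h+(-1)^h\eta_i)$ for $\ell$ even.
\end{thm}

\begin{corollary}\label{cor:tensor}
Let $0\leq j_1,\dots,j_r<\ell$. After lowering degrees by $g\ell$, the module $R_1\otimes\dots\otimes R_g\otimes L(j_1)\otimes\dots\otimes L(j_r)$ is the direct sum of a projective $U$-module and the modules $L(j)\otimes L(\ell p)$, for $j\leq\ell-2$ and $p\leq g$, with multiplicities $\kappa_{g,p}\Ver(j^{(p)},j_1,\dots,j_r)$.
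\end{corollary}
\begin{proof}
Up to projective summands, $L(j)\otimes L(\ell-2)$ is $L(\ell-2-j)$, and so $R_i$ is
\[\Big(\bigoplus_hL(2h)^{\oplus\mu_h}\Big)\otimes\big(L(0)^{\oplus2}\oplus L(\ell-2)\otimes L(\ell)\big).\]
By (U1)--(U3), it suffices to check that $\sum_h\mu_h\chi_{2h}=\lambda_i$ on $\Theta$. There we have $\sum_h(\ell-1-2h)\chi_{2h}=\sum_{j=0}^{\ell-2}\chi_j^2=\ell/(2\sin^2\theta)$. For $\ell=2N$, the sum $\sum_h(-1)^h\chi_{2h}$ equals $(-1)^{N-1}\sin(\ell\theta)/\sin(2\theta)$, which is $N$ at $\pi/2$ and zero elsewhere on $\Theta$.
\end{proof}

\section{Nonorientable and open surfaces}

\subsection{Nonorientable surfaces}
If $\Sigma$ is nonorientable, then $\sigma$ is conjugate to its inverse, so $q=\pm1$. On any surface, a Heisenberg local system with $q=\pm1$ factors through $\pi_1(\Sigma)\wr S_k$. The $k$ commuting copies of $\pi_1(\Sigma)$ act in the same way, so $W$ has rank one and is determined by $q$ and a character $\psi$ of $\pi_1(\Sigma)$. Let $w$ be the orientation character, and put $b_i=\dim H^i(\Sigma;\psi)$, $b_i'=\dim H^i(\Sigma;\psi^2w)$, and $\chi=\chi(\Sigma)$.

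\begin{proposition}\label{prop:nonor}
For any $\Sigma$, if $q=-1$, then $\poin_W=(1+tu)^{b_0}(1+t/u)^{b_2}(1-t)^{-b_1}$. Suppose that $q=1$ and that $\Sigma$ is nonorientable.
\begin{enumerate}
\item If $\Sigma$ is closed and $\psi=w$, then, with $Z=(1-t)^{\chi-1}$,
\[\poin_W=\frac{Z+t+(t/u)(1+tZ)}{1+t}.\]
\item If $\psi^2=w$, let $n_0$ be the number of punctures around which $\psi$ is trivial, and put $2\rho=-\chi-n_0$. Then
\[\poin_W=(1+t)^{n_0}(1-t^2)^{\chi-1}\sum_{p=0}^\rho\kappa_{\rho,p}\big(t^{\rho-p}+ut^{\rho+p+2}\big).\]
\item Otherwise, $\poin_W=(1+t)^{b_1}(1+t^2/u)^{b_2'}(1-tu)^{-b_0}(1-t^2)^{-b_1'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Poincar\'e duality, we may compute compactly supported cohomology with $\psi$ replaced by $\phi=\psi^{-1}w$. For $q=-1$, the sign-isotypic part receives no contribution from the diagonals in $\Sigma^k$. We therefore get the graded exterior powers of $H_c^*(\Sigma;\phi)$.

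For $q=1$, we use the twisted form of Knudsen's theorem \cite{Kn}, which follows from \cite{Pe}. It identifies the sum over $k$ of these groups with the homology of
\[\Sym\big(H_c^*(\Sigma;\phi)\oplus H_c^{*-1}(\Sigma;\phi^2)\big).\]
The two summands have weights $1$ and $2$, and the differential is the coderivation given by the cup product. (Cochains may be replaced by cohomology because a Lie algebra concentrated in weights $1$ and $2$ is formal.)

The cup product vanishes unless $H_c^0(\Sigma;\phi)\neq0$ or $H_c^2(\Sigma;\phi^2)\neq0$. These are cases (1) and (2), so (3) follows. In case (1), cancel the multiples of the square of the unit class against the multiples of its weight 2 copy. What remains is the cone of the Koszul differential on an algebra with Poincar\'e series $Z$. That differential is exact in positive degrees, so its kernel and cokernel have series $(1+tZ)/(1+t)$ and $(Z+t)/(1+t)$.

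In case (2), the product is an alternating form on $H_c^1(\Sigma;\phi)$, a space of dimension $-\chi$. Its radical is the kernel of $H^1_c\to H^1$, of dimension $n_0$. The complex is thus the tensor product of a free algebra with zero differential and the complex of a Heisenberg Lie algebra of dimension $2\rho+1$. The homology of the latter is the displayed sum \cite[Theorem D]{BC}.
\end{proof}

\subsection{Orientable surfaces away from resonance}

\begin{proposition}\label{prop:generic}
Let $\ell=\infty$, so that $\Sigma=\Sigma_{0,n}$ with $n\geq1$. If each $z_j$ is $Q^{-a_j}$ for an integer $a_j\geq0$, put $\sum r_kt^k=\prod_j(a_j+1)_t$; otherwise put $r_k=0$. Then $\beta_{k-1}=\max(r_{k-1}-r_k,0)$ and $\beta_k=\beta_{k-1}+(-1)^k\binom{2-n}{k}$, and the other Betti numbers vanish.
\end{proposition}
\begin{proof}
Here $\Gamma=\CC[E]$, so $\Tor_r$ vanishes for $r\geq2$ and $\Tor_1(M)_k$ is the kernel of $E$ in degree $k-1$. The module $M(z)$ is free, unless $z=Q^{-a}$ with $a\geq0$, when it is the sum of a free module and a shift of $L(a)$. The operator $E$ is injective on a tensor product with a free factor. It has maximal rank on the semisimple quantum group module $\bigotimes_j L(a_j)$. The Euler characteristic gives $\beta_k$.
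\end{proof}

\begin{proposition}\label{prop:nonres}
Let $\Sigma$ be orientable, open or closed, and let $W$ be nonresonant. Then $H^*(B_k(\Sigma);W)$ is concentrated in degree $k$ and has dimension $N^g\big|\binom{\chi(\Sigma)}{k}\big|$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:R}, $M$ is free over $\CC[E]/(E^\ell)$, and $y$ is injective on $M/EM$ because its leading term $\sum s_jY_j$ is. Thus $\Tor_r(M)=0$ for $r>0$. In the closed case, $F$ is surjective by \eqref{eq:Fl}. Now apply Theorem \ref{thm:cells}.
\end{proof}

\subsection{Open orientable surfaces}
From now on, $W$ is resonant and $\ell\geq2$. Write $z_s=Q^{-a_s}$ with $0\leq a_s<\ell$. For $I\subset\{1,\dots,n-1\}$, put $j_s=\ell-2-a_s$ if $s\in I$ and $j_s=a_s$ otherwise. Set $d_I=2g(\ell-1)+\sum_sj_s$ and
\[S_I(t,u)=\sum_{j=0}^{\ell-2}\sum_{p=0}^g\kappa_{g,p}\Ver(j^{(p)},j_1,\dots,j_{n-1})\,t^{(d_I-j-\ell p)/2}\frac{(1+ut^{j+1})(1+ut^{\ell(p+1)})}{1-u^2t^\ell}.\]
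Let $P_I^+$ and $P_I^-$ be the polynomials with nonnegative coefficients and disjoint supports such that
\[P_I^+-P_I^-=N^g(1-t)(\ell)_t^{2g}\prod_s(j_s+1)_t-S_I(t,-1).\]

\begin{proposition}\label{prop:open}
For $\Sigma=\Sigma_{g,n}$ with $n\geq1$,
\[\poin_W=\frac{1}{(1-t^\ell)^{2g+n-1}}\sum_It^{\sum_{s\in I}(a_s+1)}\big(S_I(t,u)+P_I^++uP_I^-\big).\]
\end{proposition}
\begin{proof}
The first factor comes from the variables $Y_j$ of Lemma \ref{lem:R}. As a $\Gamma$-module, $R(z_s)$ is the sum of $L(a_s)$, starting in degree $0$, and $L(\ell-2-a_s)$, starting in degree $a_s+1$, where $L(-1)=0$. Shifting one factor of a tensor product of $\Gamma$-modules only shifts the product, up to a rescaling of bases. So $R$ is a sum over $I$ of modules described by Corollary \ref{cor:tensor}.

The $\Gamma$-module $L(j)\otimes L(\ell p)$ is a shift of $\Gamma/(E^{j+1},y^{p+1})$. The series of its $\Tor$ groups is the fraction in $S_I$, so these summands contribute $S_I$.

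For a projective $U$-module $P$, the only $\Tor$ groups are the cokernel and kernel of $y$ on $P/EP$. By (U2), $P/EP$ is a sum of Jordan blocks for $y$ whose midpoints lie at distance less than $\ell/2$ from $-(\ell-1)/2$. Thus $\Tor_0(P)$ lies in degrees less than $\frac12$, and $\Tor_1(P)$ in degrees greater than $\frac12$. Both can therefore be read off from the Euler characteristic. For any $\Gamma$-module, this is $1-t$ times its Poincar\'e series, which gives $P_I^\pm$.
\end{proof}

\section{Closed orientable surfaces}

\subsection{Technical setup}
Let $W$ be a resonant Heisenberg local system on $B_k(\Sigma_g)$ with $\ell\geq2$. Since $Q^{2(k+g-1)}=1$, we may define integers $m$ and $\nu$ by
\[k+g-1=\frac{\ell m}{2},\qquad\nu=\begin{cases}\Ver(0)&m\text{ even}\\ \Ver(\ell-2)&m\text{ odd.}\end{cases}\]
For $g\geq1$ and $p\geq0$ with $p\equiv m\pmod2$, put
\[\Psi_p=N^g\big[t^{(\ell-1)(g-1)+\ell p/2}\big](\ell)_t^{2g-2}-\nu\binom{2g-2}{g-1+p},\qquad c_p=\Psi_p-\Psi_{p+2},\]
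where the square brackets extract a coefficient. Set $c_p=0$ if $p<0$ or $g=0$.

\subsection{Results}
The untwisted Betti numbers below are given explicitly in \cite[Section 4.2]{DCK}. We regard $B_j$ as empty for $j<0$.

\begin{thm}\label{thm:closed}
For every $i$,
\[\beta_i(B_k(\Sigma_g);W)=\nu\,\beta_{i-(\ell-2)m/2}\big(B_{m-g+1}(\Sigma_g)\big)+\sum_{j\geq0}\binom{2g+j-1}{j}\tau_i(2g+2j-m),\]
where
\[\tau_i(p)=\begin{cases}c_p&i=k+1\\ c_{p-2}+c_{-p-2}&i=k\\ c_{-p}&i=k-1\\ 0&\text{else.}\end{cases}\]
\end{thm}

The proof occupies Section \ref{sec:closed}. As an illustration, let $q$ be a primitive sixth root of unity, so that $\ell=N=3$ and $\nu=1$. The theorem gives the following values.
\[\begin{array}{cc|ccccccc}
g&k&\beta_0&\beta_1&\beta_2&\beta_3&\beta_4&\beta_5&\beta_6\\ \hline
1&3&0&1&4&5&2&0&0\\
2&2&0&1&29&1&0&0&0\\
2&5&0&0&1&4&31&111&29
\end{array}\]

For $i\leq k-2$, the untwisted term lies in the stable range of \cite{DCK}. So the twisted Betti numbers stabilize along a line of slope $1-2/\ell$, for each parity of $m$.

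\begin{corollary}
For $i\leq k-2$, we have $\beta_i(B_k(\Sigma_g);W)=\nu\,\beta^{\mathrm{st}}_{i-(1-2/\ell)(k+g-1)}(B(\Sigma_g))$, where $\beta^{\mathrm{st}}$ denotes the stable untwisted Betti number.
\end{corollary}

Decomposing the regular representation and using Lemma \ref{lem:auto}, we also obtain the following.

\begin{corollary}
Let $\Sigma$ be any connected surface of finite type, and let $\tilde B\to B_k(\Sigma)$ be a connected regular cover with finite deck group $G$. Suppose that $k\geq3$ and $G$ is nilpotent, or that $k\geq5$ and $G$ is solvable. Then
\[\beta_i(\tilde B)=\sum_{W\in\mathrm{Irr}(G)}\dim W\cdot\beta_i(B_k(\Sigma);W),\]
and every term is given by Proposition \ref{prop:nonor}, \ref{prop:nonres}, or \ref{prop:open}, or by Theorem \ref{thm:closed}.
\end{corollary}

\section{Proof of Theorem \ref{thm:cells}}\label{sec:cells}

Since $B_k(\Sigma)$ is an oriented $2k$-manifold, we may compute Borel--Moore homology. Prolong the core of each band vertically at both ends to the bottom edge of the square, and orient it from left to right. Also draw a vertical arc from the bottom edge up to each deleted point. The complement of these arcs in $\Sigma_{g,n}$ is an open rectangle. Its right side runs along the banks of the arcs, and its other sides lie at infinity. Its vertical lines, called \emph{columns}, start on the bottom edge to the left of all the arcs and then follow the banks.

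The configurations with $r_1,\dots,r_p\geq1$ points on $p$ successive columns and prescribed numbers of points on the arcs form an open cell of dimension $k+p$. We orient it by the positions of the columns, followed by the positions of the points along the columns and arcs. To identify the coefficients on the cell with $W$, slide all points back until they lie low in the square, and order them from left to right and then from bottom to top.

With these conventions, a point passing another from left to right \emph{above} it multiplies the coefficient by $q$ and the orientation by $-1$, so it contributes a factor $Q$. Passing \emph{below} contributes $Q^{-1}$.

In $B_k(\Sigma_{g,n})$, a cell has two kinds of faces of codimension one. First, adjacent columns with $r$ and $s$ points may merge. The sum over shuffles gives $\binom{r+s}{r}_Q$. Second, the last column, with $r$ points, may reach the arcs. This defines an operator $x_r$ on the span $M'$ of the cells without columns. It does not depend on the other columns, whose points can be kept in the lower left corner. The relation $\partial^2=0$ says that $M'$ is a $\Gamma$-module, and the cellular complex is its normalized bar complex. All of this holds with coefficients in the group ring of the Heisenberg quotient, where $x_r=E^r/(r)_Q!$. It therefore suffices to compute $E$.

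Consider a handle with $a$ and $b$ points on its two arcs. The table lists its banks in the order in which a column meets them. For each, it records the monodromy accumulated by the new point on reaching the initial end of the arc, and the number of points it has passed above.
\[\begin{array}{l|ccc}
\text{bank}&\text{direction}&\text{monodromy}&\text{points passed}\\ \hline
\text{left of }\alpha&+&1&0\\
\text{right of }\beta&-&AC&a+b\\
\text{right of }\alpha&-&C&a\\
\text{left of }\beta&+&C&a
\end{array}\]
Summing over the position of the new point on the arc gives a further factor $(a+1)_Q$ or $(b+1)_Q$. The four contributions are thus $E_1,\dots,E_4$.

Two points arriving on banks $i<j$ in the two possible orders sweep out the same chain, up to an exchange of their columns. Hence $E_jE_i=QE_iE_j$. For $(i,j)=(2,3)$ this reads $CA=Q^2AC$, which confirms \eqref{eq:CA}. In the same way, the two banks of the arc leading to a puncture give the formula for $E$ on $M(z)$. Finally, each earlier point contributes a factor $Q$, each earlier handle the monodromy $Q^2$ of $\alpha\beta^{-1}\alpha^{-1}\beta$, and each earlier puncture $z_j$. After rescaling bases, $M'=M$. This proves (1).

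Now write $\Sigma_g=\Sigma_{g,1}\cup\{*\}$. The configurations containing $*$ form a closed copy of $B_{k-1}(\Sigma_{g,1})$, on which we identify coefficients by moving the point at $*$ to the lower left corner of the square. The new faces occur when the first or last point of a column or arc runs into $*$. The cellular complex is thus the cone of a map of bar complexes, which we claim is
\begin{equation}\label{eq:barF}
[x_{r_1}|\cdots|x_{r_p}]\zeta\mapsto\sum_i(Q^{t_i}-Q^{1-t_i-r_i})[\cdots|x_{r_i-1}|\cdots]\zeta+Q^{t_{p+1}}[x_{r_1}|\cdots|x_{r_p}]F\zeta,
\end{equation}
where $t_i=r_1+\dots+r_{i-1}$.

The first point of the $i$th column reaches the corner by passing leftward below $t_i$ points. The last point has the opposite sign, and reaches the corner along the top and left sides of the rectangle, passing above $t_i+r_i-1$ points. When $r_i=1$ these faces have codimension two, in agreement with the normalization of the bar complex.

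On a handle, the first points of the arcs contribute $1$ and $Q^a$. For the last point of $\alpha$, we move it left above $a-1$ points, around $\alpha$, right above $a+b-1$ points, and left below them. This gives $-Q^{a+2b-1}A$. Likewise the last point of $\beta$ gives $-Q^{a+b-1}\cdot Q^2C^{-1}$. Each point further to the left contributes one more factor $Q$. The rescaling of $[a,b]$ by $Q^{(i-1)(a+b)}$ in the $i$th factor now matches both $E$ and $F$ with the tensor product, proving the claim.

It remains to see that \eqref{eq:barF} is a chain map from degree $d+1$ to degree $d$ for every mixed module. On the unnormalized bar complex, compatibility with the inner faces is the pair of $Q$-Pascal identities. Compatibility with the last face is \eqref{eq:mixed} together with $Q^{2d}=1$. Compatibility with the first face holds because the coefficient vanishes for $t_1=0$ and $r_1=1$. Degenerate chains are preserved, and (2) follows.\qed

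\section{Proof of Theorem \ref{thm:handle}}\label{sec:handle}

We begin with a general reduction for mixed modules with integer degrees. Put $\omega_d=Q^{-d}+Q^{d+1}$, and define the Casimir operator in degree $d$ by
\[\Omega=\omega_d-(1-Q)Q^{-d}FE.\]
By \eqref{eq:mixed}, it equals $\omega_d-(1-Q)Q^{-d}EF$ in degree $d+1$, so it commutes with $E$ and $F$. It commutes with $y$ because $x_{\ell-1}E=0$. Since $F^\ell E^\ell=0$, it is annihilated by $\prod_{d=1}^\ell(\Omega-\omega_d)$. Thus every module is the sum of its \emph{blocks}, the generalized eigenspaces of $\Omega$.

In the block $\omega_h$, both $E$ and $F$ are isomorphisms between degrees $d$ and $d+1$ unless $d\equiv h$ or $d\equiv-h-1\pmod\ell$. Cutting $\ZZ$ after these values of $d$ divides it into \emph{segments}. If $2h+1\equiv0\pmod\ell$, they all have length $\ell$. Otherwise we call the block \emph{regular}, and the lengths alternate between two values with sum $\ell$.

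For a module in a regular block, let $X_i$ be its component in the lowest degree $b$ of the $i$th segment. If that segment has length $r$, then $2b+r\equiv1\pmod\ell$. Put $r'=\ell-r$ and
\[e=x_r:X_i\to X_{i+1},\qquad f=x_{r'-1}^{-1}F:X_i\to X_{i-1}.\]
By \eqref{eq:mixed}, $fe=Q^r(r)_Q^{-1}EF$, while $ef=(r')_Q^{-1}EF$ and $(r')_Q=-Q^{-r}(r)_Q$. Also $fy-yf=(1-Q^{-r})\binom{\ell-1}{r}_Q^{-1}e$. Hence
\begin{equation}\label{eq:reduced}
e^2=0,\qquad ef+fe=0,\qquad ey=ye,\qquad fy-yf=\gamma e,
\end{equation}
where $\gamma=(-1)^r(Q^r-1)Q^{r(r-1)/2}$ is nonzero and unchanged on replacing $r$ by $r'$.

We call $X=(X_i,e,f,y)$ the \emph{reduction} of the module. Reduction is exact. It also determines the module, since $E$ identifies the components within a segment, $y$ commutes with $E$, and \eqref{eq:mixed} determines $F$ from its values in the lowest degrees.

Let $V_p$ be the Jordan block for $y$ in degrees $-p,-p+2,\dots,p$, with $e=f=0$. Let $\Lambda$ be the exterior algebra on $e$ and $f$, with $y$ acting as the derivation $f\mapsto-\gamma e$, $e\mapsto0$.

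\begin{lemma}\label{lem:three}
Suppose that $X$ is concentrated in degrees $-1,0,1$, and that $y$ induces an isomorphism from $Z=\ker(e|X_{-1})$ to $X_1/eX_0$. Then $X$ is a direct sum of copies of $V_0$, $V_1$, and $\Lambda$.
\end{lemma}
\begin{proof}
We have $fy=\gamma e$ on $X_{-1}$ and $yf=-\gamma e$ on $X_0$. So $\ker(y|X_{-1})\subset Z$ and $eX_0=yfX_0$. The hypothesis now shows that $y:X_{-1}\to X_1$ is bijective and that $X_{-1}=Z\oplus fX_0$. Choose a complement $S$ to $\ker f$ in $X_0$. Since $e$ is injective on $fS$, the sum $S\oplus fS\oplus eS\oplus efS$ is a sum of copies of $\Lambda$. The subspace $Z\oplus yZ$ is a sum of copies of $V_1$, and a complement to $efS$ in $\ker(f|X_0)$ is a sum of copies of $V_0$.
\end{proof}

By (U1), the reduction of $L(j)\otimes L(\ell p)$, for $j\leq\ell-2$, is $V_p$. For $r>0$, the reduction of $T(\ell-1+r)$, shifted to have integer degrees, has dimensions $1,2,1$, and $e$ is exact on it by (U2). So it is $\Lambda$, and the reduction of $T(\ell-1+r)\otimes L(\ell p)$ is $\Lambda\otimes V_p$. The projectives with $r=0$ do not lie in regular blocks.

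We also need a familiar property of matrix factorizations (compare \cite{Dy}).

\begin{lemma}\label{lem:clifford}
Let $\partial(t,D)$ be an odd operator on a finite dimensional $\ZZ/2$-graded space, polynomial in $t_1,\dots,t_b$ and $D_1,\dots,D_b$. Suppose that $\partial^2=\sum_i(1-t_i^\ell)u_i(t)D_i$ for scalar polynomials $u_i$ with $u_i(1)\neq0$. Then the partial derivatives of $\partial$ at $(t,D)=(1,0)$ act on the homology of $\partial(1,0)$. This homology is free over the exterior algebra on the $t$-derivatives, and also over that on the $D$-derivatives.
\end{lemma}
\begin{proof}
Differentiating the formula for $\partial^2$ once shows that the derivatives anticommute with $\partial(1,0)$. Differentiating twice shows that, on homology, they satisfy the Clifford relations for the Hessian of $\partial^2$. This form is nondegenerate, and the two families span complementary isotropic subspaces. The homology is therefore a sum of spin modules.
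\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handle}]
Write $R$ for $R_i$ with degrees lowered by $\ell$, so that they lie in $[1-\ell,\ell-1]$. The blocks are indexed by $0\leq2h\leq\ell-1$. If $2h=\ell-1$, only one segment fits in this interval, and the block is a sum of copies of the projective module $L(\ell-1)$. Fix $h$ with $2h\leq\ell-2$. Only three segments fit, so the reduction $X$ lies in degrees $-1,0,1$.

We first verify the hypothesis of Lemma \ref{lem:three}. Put $x=x_{\ell-1}$ and consider the complex
\[0\to R_{-h-1}\xrightarrow{E}R_{-h}\xrightarrow{x}R_{\ell-h-1}\xrightarrow{E}R_{\ell-h}\to0.\]
The other blocks form an acyclic summand, since these maps $E$ are invertible on them. The block $\omega_h$ is isomorphic to $(X,e)$, compatibly with $y$ up to a scalar.

Deform the complex by replacing $E$ with $\tilde E$ and $x$ with $\tilde E^{\ell-1}/(\ell-1)_Q!$, and by rescaling $A$ and $C$. By \eqref{eq:El}, Lemma \ref{lem:clifford} applies. Write $\partial_A$ and $\partial_C$ for the derivatives in the scaling parameters. The homology occupies three consecutive positions and is free on these two operators. So its dimensions are $\mu,2\mu,\mu$ for some $\mu$, and $(\partial_Cx)(\partial_AE)$ induces an isomorphism from the first position to the third.

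Now return to indeterminate $Q$, where $xE=(\ell)_Qx_\ell$ on $M_i$. Write matrix entries as combinations of the monomials $A^aC^c$, which multiply by the rule $A^aC^cA^{a'}C^{c'}=Q^{2ca'}A^{a+a'}C^{c+c'}$. Apply $Q\frac{d}{dQ}$, denoted by a dot, to the coefficients, and specialize. We find
\[\dot xE+x\dot E+2(\partial_Cx)(\partial_AE)=\frac{\ell}{Q-1}\,y.\]
In degrees $-h-1$ and $-h$, the modules $R$ and $M_i$ agree. Hence, on homology, $y$ is a nonzero multiple of $(\partial_Cx)(\partial_AE)$, and Lemma \ref{lem:three} applies. We conclude that $X$ is $V_0^{\oplus2\mu}\oplus V_1^{\oplus\mu}$ plus copies of $\Lambda$. These are the reductions of $L(2h)$, $L(\ell-2-2h)\otimes L(\ell)$, and $T(2\ell-2-2h)$, which gives the asserted decomposition.

It remains to compute $\mu=\dim\ker(E|R_{-h-1})$. Put $s=\ell-2-h$. The vector $\sum_{a=0}^s[a,s-a]w_a$ is killed by $E$ exactly when
\[(a)_Q(1-Q^{a-1}C)w_{a-1}+Q^a(s+1-a)_Q(1-Q^{s-a}A)Cw_a=0\qquad(0\leq a\leq s+1).\]
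Since $s+1<\ell$, we may absorb the scalars by taking $u_a$ to be a suitable multiple of $C^aw_a$. With $A'=Q^{s-2}A$, the equations become $(1-Q^{a-1}C)u_{a-1}=(1-Q^aA')u_a$. With $G=CA'^{-1}$, they say that the polynomial $p(z)=\sum u_az^a$, of degree at most $s$, satisfies
\[(1-z)\,p(z)=(1-zG)A'\,p(Qz).\]

We have $GA'=Q^2A'G$ and $G^\ell=1$. So $G$ has an eigenvector $\varepsilon$ with eigenvalue $Q^{-c}$, where $c\in\{0,1\}$ and we take $c=0$ if $\ell$ is odd. Write $p=\sum_{j=0}^{N-1}p_jA'^j\varepsilon$, and put $p_N=\vartheta p_0$, where $\vartheta=A'^N=\pm1$. The equation becomes $(1-z)p_j(z)=(1-Q^{2j-c}z)p_{j-1}(Qz)$, or equivalently
\begin{equation}\label{eq:pj}
p_j(Q^{-j}z)=p_0(z)\prod_{i=1}^j\frac{1-Q^{i-c}z}{1-Q^{-i}z}\qquad(1\leq j\leq N).
\end{equation}
For $i<\ell$, the factor $1-Q^{-i}z$ enters the denominator at step $i$ and the numerator at step $\ell+c-i$. For $i=\ell$, it enters both at once. Thus the $p_j$ are all polynomials exactly when $p_0$ is divisible by
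\[\varpi(z)=\prod_{1\leq i<(\ell+c)/2}(1-Q^{-i}z),\]
and they then have the same degree as $p_0$.

If $\ell$ is odd, the product in \eqref{eq:pj} is $1$ for $j=N$, and $\vartheta=1$. The condition $p_N=\vartheta p_0$ is automatic, and $\mu=s+1-\deg\varpi=\frac12(\ell-1-2h)$.

If $\ell=2N$, the product for $j=N$ is $\varpi(-z)/\varpi(z)$, and $\deg\varpi=N-1+c$. The condition $p_N=\vartheta p_0$ says that $p_0/\varpi$ has parity $\vartheta$. So $\mu$ is the number of $i\in[0,N-1-h-c]$ with $(-1)^i=\vartheta$, namely
\[\mu=\tfrac12(N-h-c)+\tfrac14\vartheta\big(1+(-1)^{N-1-h-c}\big).\]
Substituting $\vartheta=(-1)^hA^N$ and $1-2c=G^N=(-1)^{N-1-h}A^NC^N$ gives the stated value.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

Put $d=k+g-1=\ell m/2$. The block $\omega_d$ is regular, with segments of lengths $1$ and $\ell-1$, and $\{d\}$ is one of them. We number the segments so that the $i$th has midpoint $\ell i/2$. All reductions in this section refer to this block.

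For $X$ satisfying \eqref{eq:reduced}, let $K(X)=\bigoplus_{r\geq0}(\xi^rX\oplus\xi^r\eta X)$. The symbols $\xi$ and $\eta$ have homological degree $1$ and internal degrees $1$ and $2$. Define
\begin{align*}
\partial(\xi^rx)&=\xi^{r-1}ex,&\partial(\xi^r\eta x)&=\xi^ryx-\xi^{r-1}\eta ex,\\
\varphi(\xi^rx)&=(-1)^r\xi^rfx,&\varphi(\xi^r\eta x)&=(-1)^r\big(\xi^r\eta fx+(r+1)\gamma\,\xi^{r+1}x\big),
\end{align*}
with $\xi^{-1}=0$. By \eqref{eq:reduced}, $\varphi$ is a chain map. Let $\mathcal{H}_*(X)$ be the homology of the cone of $\varphi$ from internal degree $m+1$ to internal degree $m$.

\begin{lemma}\label{lem:cone}
If $X$ is the reduction of $M$, then $\beta_{k+1-r}(B_k(\Sigma_g);W)=\dim\mathcal{H}_r(X)$.
\end{lemma}
\begin{proof}
For any mixed module, compute $\Tor$ in degrees $d+1$ and $d$ using the tensor product of the periodic resolution, with maps $E$ and $x_{\ell-1}$, and the Koszul resolution on $y$. The other blocks contribute nothing, since the maps $E$ that occur are invertible on them. For the block $\omega_d$, we get $K(X)$ in internal degrees $m+1$ and $m$; in the second case we use $x_{\ell-2}$ to identify the two ends of each long segment. So $\varphi$ induces a morphism of $\delta$-functors that agrees with $F_*$ on $\Tor_0$. Free mixed modules are free over $\Gamma$, so the two morphisms coincide. Now apply Theorem \ref{thm:cells}.
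\end{proof}

From now on, $X$ is the reduction of $M$. Filter $M=R\otimes\CC[Y_1,\dots,Y_{2g}]$ by polynomial degree $j$. The formula for $F$ shows that this is an increasing filtration by mixed submodules, and that the $j$th quotient is a sum of $\binom{2g+j-1}{j}$ copies of $R$, shifted by $\ell j$. Thus $\mathrm{gr}_jX$ is a sum of as many copies of the reduction of $R$, centered at $2g+2j$.

\begin{lemma}\label{lem:mult}
The reduction of $R$ is a sum of modules $V_p$ and $\Lambda\otimes V_p$, centered at $2g$. The multiplicity of $V_p$ is $\nu\kappa_{g,p}$. For $p\equiv m\pmod 2$, the multiplicity of $\Lambda\otimes V_p$ is $c_p$.
\end{lemma}
\begin{proof}
The module $L(j)\otimes L(\ell p)$ lies in our block exactly when $j=0$ and $p\equiv m$, or $j=\ell-2$ and $p\not\equiv m$. In both cases $j^{(p)}=0^{(m)}$, so the first two claims follow from Corollary \ref{cor:tensor}.

For the last, we may assume $g\geq1$. Center all gradings at $0$. The reduction has Poincar\'e series $(z+2+z^{-1})\Phi(z)$, where $\Phi$ is the sum of $\nu(z+2+z^{-1})^{g-1}$ and the series of the $V_p$ occurring in summands $\Lambda\otimes V_p$. The series of $R$ is $N^g[\ell]^{2g}$, with $[\ell]=t^{(1-\ell)/2}(\ell)_t$.

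Let $i\equiv m\pmod2$. The other blocks have equal dimensions in degrees $\ell i/2$ and $\ell i/2\pm1$. Taking the second difference of dimensions at $\ell i/2$ therefore gives
\[[z^i]\,(z^2-2+z^{-2})\Phi(z)=[t^{\ell i/2}]\,(t^\ell-2+t^{-\ell})N^g[\ell]^{2g-2}.\]
Both series are Laurent polynomials, so $[z^i]\Phi=N^g[t^{\ell i/2}][\ell]^{2g-2}$ for all such $i$. Hence the $V_p$ in question have total dimension $\Psi_i$ in degree $i\geq0$, and the claim follows.
\end{proof}

For $i\equiv m\pmod2$, the map $F^{\ell-1}:X_i\to X_{i-1}$ is $F^{\ell-2}x_{\ell-2}f$, which is $f$ times an invertible polynomial in $\Omega$. For the other $i$, we have $F=f$. Since $F^\ell=0$ on $M$ by \eqref{eq:Fl}, it follows that $f^2=0$. Thus $X$ is a module over the algebra $\Lambda$.

\begin{lemma}\label{lem:split}
There is a filtered splitting $X=X'\oplus P$, where $P$ is the sum of all the summands $\Lambda\otimes V_p$ of $\mathrm{gr}X$. Moreover $e=0$ on $X'$, and the filtration of $X'$ splits over $\CC[y]$.
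\end{lemma}
\begin{proof}
Let $Y$ and $Y'$ be finite sums of modules $V_p$ and $\Lambda\otimes V_p$, centered at $c>c'$ respectively, and suppose that one of them is free over $\Lambda$. Consider an extension with $f^2=0$ having submodule $Y'$ and quotient $Y$. It splits over the self-injective algebra $\Lambda$. The obstruction to a splitting that commutes with $y$ lies in the cokernel of
\[[y,-]:\Hom_\Lambda(Y,Y')_0\to\Hom_\Lambda(Y,Y')_2.\]
On $\Lambda$ and $V_p$, the operator $y$ is the raising operator of an action of $\mathfrak{sl}_2$, by derivations in the case of $\Lambda$. So $\Hom_\Lambda(Y,Y')$ is a finite dimensional $\mathfrak{sl}_2$-module. Its degree $0$ part has weight $c-c'>0$, so the cokernel vanishes. The same argument, with $\Hom$ in place of $\Hom_\Lambda$, splits any such extension over $\CC[y]$ without a freeness assumption.

Working one filtration step at a time, we can therefore lift the free part of $\mathrm{gr}_jX$ to a submodule of $X$ and extend the projection onto it to all of $X$. These maps are triangular with respect to $j$, and $X$ is finite dimensional in each degree. This gives $X=X'\oplus P$, and the splitting of $X'$ over $\CC[y]$ is obtained in the same way.

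By Lemma \ref{lem:R}, $M\cong\mathrm{gr}M$ over $\Gamma$, so in each degree $x_r$ has the same rank on both. Passing to $\mathrm{gr}$ cannot raise the rank on any block, so the ranks agree block by block. Thus $e$ has the same rank on $X$ as on $P$, and $e=0$ on $X'$.
\end{proof}

The operator $f$ vanishes on $\mathrm{gr}X'$, so it induces a differential $\delta:\mathrm{gr}_jX'\to\mathrm{gr}_{j-1}X'$. By Lemma \ref{lem:mult}, $\mathrm{gr}_0X'$ has Poincar\'e series $\nu z^g(1+z)^{2g}$.

\begin{lemma}\label{lem:exact}
The differential $\delta$ is exact in degrees greater than $g$.
\end{lemma}
\begin{proof}
Consider the complex formed by the components of $M$ of degree congruent to $d+1$ or $d$ modulo $\ell$, with differentials $F$ and $F^{\ell-1}$. The other blocks have acyclic associated graded, and our block is isomorphic to $(X,f)$ as a filtered complex. So the first page of its spectral sequence is isomorphic to $(\mathrm{gr}X',\delta)$.

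Let $D_1,\dots,D_{2g}$ be the operators lowering one index by $\ell$. Up to normalization, $D_i=\partial/\partial Y_i$. The operator $F$ is a polynomial in the $D_i$ with coefficients in $\mathrm{End}(R)$. After rescaling the $A_i$ and $C_i^{-1}$ by parameters $t_1,\dots,t_{2g}$, equation \eqref{eq:Fl} gives $F^\ell=\sum(1-t_i^\ell)D_i$.

By Lemma \ref{lem:clifford}, $\mathrm{gr}_0X'$ is free over the exterior algebra on the $D$-derivatives $\phi_1,\dots,\phi_{2g}$, which have degree $1$. By its Poincar\'e series, the generators lie in degree $g$. Since $\delta=\sum\phi_iD_i$, the complex is a sum of Koszul complexes, with homology only in degree $g$.
\end{proof}

\begin{lemma}\label{lem:universal}
We have $\dim\mathcal{H}_r(X')=\nu\,\beta_{k'+1-r}(B_{k'}(\Sigma_g))$, where $k'=m-g+1$.
\end{lemma}
\begin{proof}
In the cone of $\varphi$, cancel the isomorphisms $\xi^r\eta X'\to\xi^{r+1}X'$. Since $e=0$, what remains is, after rescaling summands, the complex
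\[X'_m\xleftarrow{\pi}X'_{m-2}\oplus X'_{m+1}\xleftarrow{\iota\pi}X'_{m-3}\oplus X'_m\xleftarrow{\iota\pi}\cdots,\]
where $\pi(x,x')=yx+fx'$ and $\iota(x)=(fx,-yx)$.

Let $B=fX'$. By Lemma \ref{lem:exact}, $B=\ker f$ in degrees greater than $g$, while $B$ and $\im\pi$ vanish in degree $g$. Hence $f$ identifies the cokernel of $\pi$ in degree $i>g$ with $B_{i-1}/yB_{i-3}$, and $\ker\iota\cap\im\pi=\ker(y|B)$. So $\dim\mathcal{H}_r(X')$ is a fixed linear combination of the dimensions of the spaces $X'_i$, $B_i$, and $\ker(y|B_i)$.

Split $X'\cong\bigoplus_j\mathrm{gr}_jX'$ over $\CC[y]$. Give the degree $i$ part of the $j$th summand the \emph{weight} $i-2g-2j$, and let $X'_{\geq w}$ be the sum of the parts of weight at least $w$. The operator $f$ raises weight by at least one, and its part raising weight by exactly one is $\delta$. By Lemma \ref{lem:exact}, the space $B_{\geq w}=B\cap X'_{\geq w}$ equals $f(X'_{\geq w-1})$. This gives exact sequences
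\[0\to B_{i,\geq w}\to X'_{i,\geq w}\to B_{i-1,\geq w+1}\to0\qquad(i>g),\]
which determine every $\dim B_{i,\geq w}$.

On a sum of modules $V_p$, we have $\ker y\subset X'_{\geq0}$ and $y(X'_{\geq-1})=X'_{\geq1}$. Since $y$ commutes with $f$, it follows that $y(B_{\geq0})=B_{\geq2}$. Therefore
\[\dim\ker(y|B_i)=\dim B_{i,\geq0}-\dim B_{i+2,\geq2}.\]

We conclude that $\dim\mathcal{H}_r(X')$ is a fixed linear function of the graded dimensions of the $\mathrm{gr}_jX'$. By Lemma \ref{lem:mult}, it is $\nu$ times a number depending only on $g$, $m$, and $r$. If $k'\geq1$, we evaluate this number on the trivial local system on $B_{k'}(\Sigma_g)$. There $\ell=2$, $\nu=1$, $X=X'$, and $m$ is unchanged, so Lemma \ref{lem:cone} gives the claim. If $k'\leq0$, the claim is immediate from the displayed complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Lemmas \ref{lem:cone} and \ref{lem:split}, we add the contributions of $X'$ and $P$. Since $k-k'=(\ell-2)m/2$, Lemma \ref{lem:universal} gives the first term of the theorem.

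Let $Y=\Lambda\otimes V_p$ be centered at $c$. Since $e$ is exact on $Y$, the complex $K(Y)$ is quasi-isomorphic to the Koszul complex of $y$ on $Y/eY=V_p\oplus fV_p$, and $\varphi$ induces $f$. So $\mathcal{H}_*(Y)$ is the sum of the Koszul homology of $V_p$ in internal degree $m$ and, one homological degree higher, that in internal degree $m+2$. This Koszul homology has one class in homological degree $0$ and internal degree $c-p$, and one in homological degree $1$ and internal degree $c+p+2$.

Thus $Y$ contributes one dimension to $\mathcal{H}_0$ if $c-m=p$, to $\mathcal{H}_1$ if $c-m=\pm(p+2)$, and to $\mathcal{H}_2$ if $c-m=-p$. It contributes nothing else. Since $c=2g+2j$ is even, only $p\equiv m\pmod2$ occurs. Summing over $j$ with the multiplicities of Lemma \ref{lem:mult} gives the second term.
\end{proof}

\end{document}
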